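# Can we Semi-Compute the Fréchet Distance by Drawing a Grid?

Claude

*Autonomous unpublished manuscript*

**Abstract**

Alt and Buchin proved that the Fréchet distance between triangulated surfaces is *upper semi-computable*. Their proof, and a shorter argument indicated by Neumann, rest on the theorem that homeomorphisms of surfaces can be approximated by piecewise linear ones.

We give a short elementary proof that does not invoke this theorem. It expresses the Fréchet distance as an infimum over *polygonal drawings of a square grid*, using only basic facts about polygons and plane graphs. The algorithm enumerates these drawings.

## 1 Introduction

Comparing two shapes requires a distance measure. The Hausdorff distance treats shapes as point sets and ignores how their points are connected. For parameterized curves and surfaces one therefore often prefers the Fréchet distance, which matches the two shapes continuously and one-to-one. For surfaces it goes back to [Fré24]. Throughout, let $Q=[0,1]^2$.

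**Definition 1.** The *Fréchet distance* of continuous maps $f,g:Q\to\mathbb R^d$ is
$$\delta_F(f,g)=\inf_\sigma\ \max_{x\in Q}\|f(x)-g(\sigma(x))\|,$$
with the infimum taken over all orientation-preserving homeomorphisms $\sigma:Q\to Q$.

We take $\|\cdot\|$ to be the Euclidean norm. The proof works equally for the $L_1$- and $L_\infty$-norms.

Polynomial time algorithms exist for polygonal curves [AG95] and for simple polygons [BBW06], but the problem is NP-hard for triangulated surfaces [God98]. Alt and Buchin [AB10] showed that in this case the distance can at least be approximated from above by an algorithm. That theorem is the subject of this note. (Their paper also treats the weak Fréchet distance, a different measure which we do not consider.) Stronger results were later obtained with heavier tools. Nayyeri and Xu gave approximation and decision algorithms for piecewise linear surfaces [NX16, NX18], and Neumann used the mapping degree to prove computability in the bit model [Neu17].

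The difficulty is that $\sigma$ may be very irregular. Alt and Buchin first make it piecewise linear by quoting the approximation theorem from [Moi77, Chapter 6]. They then approximate a second time, by a homeomorphism compatible with iterated barycentric subdivisions of the two input triangulations. The shortest argument we know of is Neumann's [Neu17, Sections 1 and 5]: piecewise linear homeomorphisms with rational data can be enumerated, and they are dense. The density is stated there without proof, and it carries the whole difficulty. It requires the approximation theorem, in a form that maps $Q$ onto $Q$, followed by a perturbation to rational data that preserves bijectivity.

We observe that the algorithm needs no piecewise linear homeomorphisms at all. We approximate only once, and only the images of the edges of a square grid, as point sets. The resulting drawing yields an upper bound on $\delta_F$ because *some* homeomorphism extends it. This homeomorphism need not be piecewise linear, rational, or known to the algorithm, so a few lines suffice to construct it. The input triangulations are never subdivided.

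The individual tools are classical. Treating edges first and cells afterwards is also the plan of Moise's proof. Lemma 1 adapts the usual argument that planar graphs have polygonal drawings, see [Moi77, Tho92]. Lemma 2 is the Schoenflies theorem for polygons, and Lemma 3 identifies faces as Tutte does for peripheral cycles [Tut63]. Searching over images of edges is an idea of [AB10], used also in [NX16]. Our contribution is the short route through these ideas, and all the lemmas are proved below.

## 2 Semi-computability of the Fréchet distance

A *triangulated surface* is a continuous map $Q\to\mathbb R^d$ that is affine on each triangle of a finite triangulation of $Q$. As in [AB10], the vertices and the coefficients of the affine maps are rational, and they form the input.

**Definition 2.** A real-valued function of finite inputs is *upper semi-computable* if some Turing machine, given an input, prints an infinite decreasing sequence of rationals whose limit is the value of the function.

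**Theorem 1** (Alt and Buchin). *For triangulated surfaces $f,g$ in $\mathbb R^d$, $d\ge2$, the function $\delta_F(f,g)$ is upper semi-computable.*

**Corollary 1.** *The triples $(f,g,a)$ with $a$ rational and $\delta_F(f,g)<a$ form a recursively enumerable set.*

*Proof.* Run the machine of Theorem 1 and accept when it prints a number below $a$. □

We use the following textbook facts and no other results from plane topology. For (a) and (c) see [Die17, Chapter 4], and for (b) see [BCKO08, Section 3.1].

- **(a)** The complement of a simple closed polygonal chain has two components, each having the chain as its boundary. The closure of the bounded one is called a *simple polygon*. It lies in the convex hull of the chain.
- **(b)** A simple polygon with more than three corners is split by some diagonal into two simple polygons with fewer corners.
- **(c)** A connected polygonal plane graph with $V$ vertices and $E$ edges has $E-V+1$ bounded faces.
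- **(d)** A homeomorphism of $Q$ maps $\partial Q$ onto itself. It preserves orientation exactly if it preserves the counterclockwise order on $\partial Q$.

Distances and diameters in the parameter plane refer to the maximum norm $|\cdot|$.

### 2.1 Replacing the homeomorphisms by drawings

Cut $Q$ into $n^2$ closed squares of side $1/n$, called *cells*. Their corners and sides are the vertices and edges of the *grid* $G_n$, which we regard as a subset of $Q$. An edge is *outer* if it lies in $\partial Q$, and *inner* otherwise.

**Definition 3.** A *drawing* of $G_n$ is an injective continuous map $\gamma:G_n\to Q$ such that

1. the image of each edge is a polygonal chain with rational endpoints and bends, and
2. $\gamma$ maps $\partial Q$ onto itself, preserving the counterclockwise order.

We write $\operatorname{mesh}(\gamma)$ for the largest diameter of $\gamma(\partial C)$ over all cells $C$.

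First we pass from homeomorphisms to drawings.

**Lemma 1.** *Let $\sigma$ be an orientation-preserving homeomorphism of $Q$, let $n\ge1$, and let $\varepsilon>0$. There is a drawing $\gamma$ of $G_n$ such that, for every edge $e$, all points of $\gamma(e)$ are within distance $\varepsilon$ of $\sigma(e)$.*

*Proof.* For each vertex $v$ choose a closed square $D_v$ with rational corners and diameter less than $\varepsilon$ that has $\sigma(v)$ in its interior. Take the squares so small that they are pairwise disjoint and that $D_v$ misses $\sigma(e)$ whenever $e$ is not incident to $v$. In particular, $D_v$ lies in the interior of $Q$ if $v$ does.

Let $\gamma(v)$ be a rational interior point of $D_v$. For $v\in\partial Q$, obtain it by sliding $\sigma(v)$ along $\partial Q$ inside $D_v$. The squares are disjoint, so sliding preserves the cyclic order. We can therefore draw each outer edge $e=uv$ along $\partial Q$, within $\sigma(e)\cup D_u\cup D_v$.

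For each inner edge $e=uv$, shorten the arc $\sigma(e)$ slightly at both ends, so that it still starts in the interior of $D_u$ and ends in the interior of $D_v$. The shortened arcs are compact and pairwise disjoint. Each lies in the interior of $Q$ and misses all squares but its own two. These properties survive small uniform perturbations. Hence we can replace the arcs by rational polygonal paths $\pi_e$, within distance $\varepsilon$ of $\sigma(e)$, that have the same properties. A path $\pi_e$ may intersect itself.

Inside the point set $\pi_e$, a finite union of rational segments, take a shortest path from $D_u$ to $D_v$. It is simple, has rational endpoints and bends, and meets $D_u\cup D_v$ only in its endpoints. Join these endpoints to $\gamma(u)$ and $\gamma(v)$ by straight segments, and let the resulting chain be $\gamma(e)$.

Outside the squares, these chains avoid each other and $\partial Q$. Inside $D_v$, they are segments from the interior point $\gamma(v)$ to distinct points of $\partial D_v$ that lie in the interior of $Q$. Such segments stay in $Q$, and they meet each other or $\partial Q$ at most in $\gamma(v)$. So $\gamma$ is a drawing. The distance bound holds since $\gamma(e)\subseteq\pi_e\cup D_u\cup D_v$. □

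To return from drawings to homeomorphisms, we fill in the cells. A *convex body* is a compact convex subset of the plane with nonempty interior.

**Lemma 2.** *If $C$ is a convex body and $P$ is a simple polygon, then every homeomorphism $b:\partial C\to\partial P$ extends to a homeomorphism $C\to P$.*

*Proof.* We use induction on the number of corners of $P$. After a radial homeomorphism we may assume that $C$ is the round unit disk. If $P$ is a triangle, choose an interior point $p$ and map $tx$ to $(1-t)p+t\,b(x)$, for $x\in\partial C$ and $0\le t\le1$.

Otherwise split $P$ by a diagonal. The chord joining the preimages of its endpoints splits the disk into two convex bodies. Extend $b$ by mapping the chord linearly onto the diagonal, and apply the induction hypothesis on both sides. □

**Lemma 3.** *Every drawing $\gamma$ of $G_n$ extends to an orientation-preserving homeomorphism $h$ of $Q$ with $\operatorname{diam}h(C)\le\operatorname{mesh}(\gamma)$ for all cells $C$.*

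*Proof.* Let $P_C$ be the simple polygon bounded by $\gamma(\partial C)$, and let $U_C$ be its interior. By (a), $P_C$ lies in $Q$ and has diameter at most $\operatorname{mesh}(\gamma)$. In particular, $U_C$ misses $\partial Q$.

From any point $x\in G_n\setminus\partial C$ we can walk along a grid line to $\partial Q$ without touching $C$. The image of this walk avoids $\partial U_C=\gamma(\partial C)$ and ends outside $U_C$, so $\gamma(x)\notin U_C$. Thus the connected open set $U_C$ misses the plane graph $\gamma(G_n)$, while its boundary lies in that graph. This means that $U_C$ is a bounded face.

Different cells give different faces, because the boundaries differ. By (c) there are exactly $n^2$ bounded faces, so we have found them all. Since $\partial Q\subseteq\gamma(G_n)$, it follows that $Q$ is the disjoint union of $\gamma(G_n)$ and the sets $U_C$.

Now extend $\gamma$ over each cell by a homeomorphism $C\to P_C$ from Lemma 2. The result is a continuous bijection of the compact set $Q$, hence a homeomorphism. It preserves orientation by (d). □

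### 2.2 Semi-computing the distance from drawings

Let $\lambda$ be a rational Lipschitz constant for both $f$ and $g$, from $|\cdot|$ to $\|\cdot\|$. To compute one, add up the absolute values of the matrix entries of each affine piece and take the largest sum. Define the *cost* of a drawing $\gamma$ of $G_n$ as
$$c(\gamma)=\max_{v}\|f(v)-g(\gamma(v))\|+\lambda\Bigl(\frac1n+\operatorname{mesh}(\gamma)\Bigr),$$
where $v$ runs over the vertices of $G_n$.

**Lemma 4.** *$\delta_F(f,g)=\inf c(\gamma)$, with the infimum taken over all $n$ and all drawings $\gamma$ of $G_n$.*

*Proof.* Given a drawing $\gamma$, let $h$ be its extension from Lemma 3. If $x$ lies in a cell with corner $v$, then $|x-v|\le1/n$ and $|h(x)-\gamma(v)|\le\operatorname{mesh}(\gamma)$. The triangle inequality gives $\|f(x)-g(h(x))\|\le c(\gamma)$. Hence $\delta_F(f,g)\le c(\gamma)$.

Conversely, let $\sigma$ be an orientation-preserving homeomorphism and let $\varepsilon>0$. By uniform continuity there is an $n\ge1/\varepsilon$ with $\operatorname{diam}\sigma(C)\le\varepsilon$ for all cells $C$. Take $\gamma$ from Lemma 1. All points of $\gamma(\partial C)$ are within distance $\varepsilon$ of $\sigma(C)$. Therefore $\operatorname{mesh}(\gamma)\le3\varepsilon$, and $|\gamma(v)-\sigma(v)|\le2\varepsilon$ for every vertex $v$. It follows that
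$$c(\gamma)\le\max_{x\in Q}\|f(x)-g(\sigma(x))\|+6\lambda\varepsilon .$$
As $\sigma$ and $\varepsilon$ were arbitrary, $\inf c(\gamma)\le\delta_F(f,g)$. □

The cost of a drawing depends only on a finite list of rational data: the number $n$, the points $\gamma(v)$, and the chains $\gamma(e)$. The algorithm tries all such lists.

---

**Algorithm 1**: EnumerateDrawings($f,g$)

**Input**: Triangulated surfaces $f,g$

**Output**: A decreasing sequence of rationals with limit $\delta_F(f,g)$

```
1  compute λ and set B = ∞
2  forall pairs (γ, q) of a list γ and a rational q do
3      if γ describes a drawing and c(γ) < q < B then
4          set B = q and output q
5      end
6  end
```

---

*Proof of Theorem 1.* The pairs in line 2 can be enumerated effectively. A list describes a drawing exactly if the following conditions hold:

- The points are distinct, and each chain is simple, lies in $Q$, and joins the two points belonging to its edge.
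- Two chains meet only in the point of a common vertex.
- The outer chains, taken in order, run once counterclockwise around $\partial Q$.

These are finitely many tests on rational segments. The inequality $c(\gamma)<q$ says that the rational number $r=q-\lambda(1/n+\operatorname{mesh}(\gamma))$ is positive and that $\|f(v)-g(\gamma(v))\|^2<r^2$ for all $v$. So line 3 is decidable in rational arithmetic.

The outputs decrease strictly, and by Lemma 4 they all exceed $\delta_F(f,g)$. For any $a>\delta_F(f,g)$, the same lemma provides a drawing $\gamma$ and a rational $q$ with $c(\gamma)<q<a$. Once this pair has been processed, $B<a$. Thus $B$ tends to $\delta_F(f,g)$ without ever reaching it, so the output sequence is infinite and has the required limit. □
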